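\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\J{\mathcal{J}}
\def\M{\mathcal{M}}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}}
\def\kk{\langle k\rangle}
\def\one{\langle 1\rangle}
\def\eps{\varepsilon}
\def\sm{\setminus}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{construct}{Construction}

\begin{document}
\title{The number of $k$-intersections of an intersecting family on a small ground set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Talbot proved that, for large $n$, at most $\binom nk-\binom{n-\alpha}k$ sets of size $k$ are pairwise intersections in an intersecting family of $r$-subsets of an $n$-set. Here $\alpha$ is the largest possible number of singleton intersections in an intersecting family of $(r-k+1)$-sets. His proof needs $n$ of order $k16^r/r$, and he suggested that the bound holds whenever the corresponding construction exists.

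We prove the bound, and determine the $k$-intersections in the case of equality, for $n\ge\alpha+Ck3^{r-k}$, where $C$ is an absolute constant. We also show that all $k$-sets can occur when $2r-k\le n\le\alpha+2k-2$, so the suggestion fails for every $k\ge2$. For such $k$ our threshold is therefore best possible up to a constant factor when $r-k$ is bounded, and up to a factor $1+o(1)$ when $r-k\ge3\log_2r$.
\end{abstract}

\section{Introduction}
We write $[n]=\{1,\dots,n\}$, and $U^{(r)}$ and $U^{(\le r)}$ for the families of subsets of $U$ of size $r$ and of size at most $r$. A family $\A$ is \emph{intersecting} if $A\cap B\ne\emptyset$ for all $A,B\in\A$. Its \emph{$k$-intersections} form the family
\[\A\kk=\{A\cap B:A,B\in\A,\ |A\cap B|=k\},\]
and we regard $\A\one$ as a set of points. This paper is about the function
\[\beta(n,r,k)=\max\{|\A\kk|:\A\subseteq[n]^{(r)}\text{ is intersecting}\}.\]
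The case $k=r$ is classical.

\begin{theorem}[Erd\H os, Ko and Rado \cite{EKR}; Hilton and Milner \cite{HM}]\label{ekr}
If $n>2r$ and $\A\subseteq[n]^{(r)}$ is intersecting then $|\A|\le\binom{n-1}{r-1}$. Equality holds only for the family of all $r$-sets through a fixed point.
\end{theorem}

At the other end, Lov\'asz \cite{LOV} showed that $\alpha^{(r)}=\max_n\beta(n,r,1)$ is finite. Its first values are $1,3,7,16$, and the next result shows that its order of magnitude is $4^r/\sqrt r$.

\begin{theorem}[Tuza \cite{TUZA}]\label{tuza}
For $r\ge4$,
\[2\binom{2r-4}{r-2}+2r-4\le\alpha^{(r)}\le\binom{2r-1}{r-1}+\binom{2r-4}{r-1}.\]
\end{theorem}

Talbot introduced $\beta(n,r,k)$ and, for large $n$, reduced the general case to the case $k=1$. Put
\[f(n,r,k)=\binom nk-\binom{n-\alpha^{(r-k+1)}}k,\]
where the second term is zero if $n<\alpha^{(r-k+1)}+k$.

\begin{theorem}[Talbot \cite{TAL}]\label{talbot}
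If $1\le k\le r$ and $n\ge k\binom{2r}r^2$ then $\beta(n,r,k)=f(n,r,k)$.
\end{theorem}

Talbot also described the maximal extremal families for large $n$, and he ended by suggesting that his construction is optimal whenever it exists. He later proved an asymptotic version for families with larger pairwise intersections \cite{TAL2}. Frankl, Kiselev and Kupavskii \cite{FKK} maximized the total number of intersections of distinct members for $n\ge50r^2$. Very recently Iarovikova, Kupavskii, Liu, Lobatskii and Shubin \cite{IKLLS} found the asymptotics of a close relative of $\alpha^{(r)}$, the largest number of points in a maximal intersecting family of $r$-sets. We know of no earlier improvement to the range of $n$ obtained in \cite{TAL}.

Here we disprove Talbot's suggestion, and then show that it can fail only in the interval
\[\alpha^{(r-k+1)}+k\le n<\alpha^{(r-k+1)}+Ck3^{r-k}.\]
When $r-k$ is fixed, this replaces an exponential threshold by a linear one. When $r-k\ge3\log_2r$, the two ends of the interval are asymptotically equal.

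\section{Main Results}
From now on $1\le k\le r$, $t=r-k$ and $\alpha=\alpha^{(t+1)}$. The family $[2t+1]^{(t+1)}$ shows that $\alpha\ge2t+1$. We abbreviate $A\cup\{x\}$ and $A\sm\{x\}$ to $A+x$ and $A-x$. Padding each set with new points of its own shows that
\begin{equation}\label{rank}
|\F\one|\le\alpha\quad\text{for every intersecting family $\F$ of sets of size at most $t+1$.}
\end{equation}

We begin with the constructions, for which we need two lemmas. Call $\F\subseteq[m]^{(\le t+1)}$ \emph{full} if it is intersecting and $\F\one=[m]$. A \emph{witness} for a point $c$ is a pair $F,G\in\F$ with $F\cap G=\{c\}$. It \emph{avoids} $x$ if $x\notin F\cup G$.

\begin{lemma}\label{class}
Let $\F$ be full, and maximal among the intersecting subfamilies of $[m]^{(\le t+1)}$. There are pairwise disjoint sets $Q,X,Y$, a point $x\in Q$ and integers $a\ge b\ge1$ with $a+b=|Q|+1$ such that:
\begin{itemize}
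\item[(i)] $X\cup T\in\F$ for all $T\in Q^{(a)}$, and $Y\cup T\in\F$ for all $T\in Q^{(b)}$;
\item[(ii)] every point of $[m]\sm Q$ has a witness avoiding $x$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $c\to c'$ if no witness for $c$ avoids $c'$. Suppose that $c\to c'$ with $c\ne c'$, and let $F,G$ be a witness for $c$ with $c'\in F$. A member of $\F$ disjoint from $G-c+c'$ would form with $G$ a witness for $c$ avoiding $c'$. So $G-c+c'\in\F$ by maximality, and $F,\,G-c+c'$ is a witness for $c'$. This exchange does not alter the union of the two sets, so the reflexive relation $\to$ is transitive.

Hence there is a point $x$ such that $c\to x$ implies $x\to c$. Let $Q=\{c:c\to x\}$. Then (ii) holds, and $c\to c'$ for all $c,c'\in Q$. Take a witness $F,G$ for $x$ with $a=|F\cap Q|\ge b=|G\cap Q|$, and put $X=F\sm Q$ and $Y=G\sm Q$. Since $Q\subseteq F\cup G$, we have $a+b=|Q|+1$. Given $c\in F\cap Q$ and $c'\in Q\sm F$, at most one exchange gives a witness $F,G'$ for $c$, and another gives the witness $F-c+c',\,G'$ for $c'$. By repeating this we can turn $F\cap Q$ into any $a$-subset of $Q$. The same argument applies to $G$, which proves (i).
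\end{proof}

\begin{lemma}\label{full}
There is a full family on $[m]$ whenever $2t+1\le m\le\alpha$.
\end{lemma}
\begin{proof}
Extend a family attaining $\alpha$ to a maximal intersecting family of sets of size at most $t+1$ on the same ground set. By maximality, each point of a minimal member is a singleton intersection. So by (\ref{rank}) the minimal members form a full family on $\alpha$ points.

Now let $\F$ be full on $[m]$, where $m\ge2t+2$. We may assume that $\F$ is maximal and apply Lemma \ref{class}. We find a full family on $[m]-x$. Let $\F_0=\{F\in\F:x\notin F\}$. If $|Q|=1$ then $\F_0$ will do, so assume that $a\ge2$. If $a=b$ and $X=Y=\emptyset$, then every member of $\F$ has at least $a$ points in $Q$. Any two members then meet in $Q$, so $m=|Q|\le2t+1$, which is false. By symmetry we may therefore assume that $a>b$ or $X\ne\emptyset$.

The sets $X\cup T$ with $T\in(Q-x)^{(a-1)}$ now meet each other. They meet every member of $\F_0$, because $(X\cup T)+x\in\F$. Add them to $\F_0$. Each point of $Q-x$ is the intersection of one of them with a set $Y\cup T'$, where $T'\in(Q-x)^{(b)}$. The other points keep a witness by Lemma \ref{class}(ii).
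\end{proof}

For an intersecting family $\F\subseteq[n]^{(\le r)}$, let $\F^+$ be the intersecting family of all $r$-sets that contain a member of $\F$. If $n\ge2r-k$, then a $k$-set $D$ lies in $\F^+\kk$ provided that
\begin{equation}\label{ext}
F\cap G\subseteq D\quad\text{and}\quad|F\sm D|,|G\sm D|\le t\quad\text{for some }F,G\in\F.
\end{equation}
Indeed, $F\sm D$ and $G\sm D$ can then be extended to disjoint $t$-sets outside $D$.

\begin{construct}[Talbot \cite{TAL}]\label{old}
Let $n\ge\max\{\alpha,2r-k\}$ and let $\F$ be full on $[\alpha]$. By (\ref{ext}), $\F^+\kk$ consists of the $f(n,r,k)$ sets of size $k$ that meet $[\alpha]$.
\end{construct}

\begin{construct}\label{new}
Let $2t+1\le m\le\alpha$, let $\F$ be a maximal full family on $[m]$, and let $x$ be given by Lemma \ref{class}. Replace $x$ by a set $V$ of $2k-1$ new points, and put
\[\F_1=\{F\in\F:x\notin F\}\cup\{(F-x)\cup V':x\in F\in\F,\ V'\in V^{(k)}\}.\]
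This is an intersecting family on $m+2k-2\ge2r-1$ points. We claim that every $k$-subset of its ground set lies in $\F_1^+\kk$.
\end{construct}
\begin{proof}[Proof of Claim]
We check (\ref{ext}) for a $k$-set $D$. If $D$ has a point outside $Q\cup V$, use a witness for that point which avoids $x$. Otherwise let $j=|D\cap Q|$.

If $j=0$, take a witness for $x$ and replace $x$ by $D$ in both sets. If $j\ge a$, take $X\cup T$ and $Y\cup T'$, where $T,T'\subseteq D\cap Q$ have sizes $a$ and $b$. If $1\le j<a$, choose a point $c\in D\cap Q$, a set $T\in(Q-x)^{(a-1)}$ containing $D\cap Q$, and a set $V'\in V^{(k)}$ containing $D\cap V$. Put
\[F=X\cup T\cup V',\qquad G=Y\cup((Q-x)\sm T)\cup\{c\}.\]
Both sets lie in $\F_1$. Also $F\cap G=\{c\}$, $D\subseteq F$, $|F|\le r$ and $|G|\le t+1$, so (\ref{ext}) holds.
\end{proof}

Using $[n]^{(r)}$ for $n<2r$, and Construction \ref{new} for larger $n$, we obtain our first result.

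\begin{theorem}\label{small}
If $2r-k\le n\le\alpha+2k-2$ then $\beta(n,r,k)=\binom nk$.
\end{theorem}

So Construction \ref{old} exists but is not optimal when $\alpha+k\le n\le\alpha+2k-2$. For instance $\beta(9,4,2)=36$, while $f(9,4,2)=35$. Our main result limits how long this can go on.

\begin{theorem}\label{main}
There is an absolute constant $C\in\mathbb N$ with the following property. If $1\le k\le r$ and $n\ge\alpha+Ck3^{r-k}$ then
\[\beta(n,r,k)=\binom nk-\binom{n-\alpha}k.\]
If an intersecting family $\A\subseteq[n]^{(r)}$ attains this value, then there is a set $S\in[n]^{(\alpha)}$ such that $\A\kk=\{D\in[n]^{(k)}:D\cap S\ne\emptyset\}$, and every member of $\A\langle l\rangle$ meets $S$ for $k\le l\le r$.
\end{theorem}

Let $n_0(r,k)$ be the least integer such that $\beta(n,r,k)=f(n,r,k)$ for all $n\ge n_0(r,k)$.

\begin{corollary}\label{cor}
For $2\le k\le r$,
\[\alpha+2k-1\le n_0(r,k)\le\alpha+Ck3^{r-k}.\]
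In particular, as $r\to\infty$, we have $n_0(r,k)=\Theta(r)$ if $r-k$ is bounded, and $n_0(r,k)=(1+o(1))\alpha$ if $r-k\ge3\log_2r$. Moreover $\beta(n,r,k)=(1+o(1))f(n,r,k)$ as $r-k\to\infty$, uniformly in $k$ and in $n\ge2r-k$.
\end{corollary}
\begin{proof}
The bounds on $n_0$ come from Theorems \ref{small} and \ref{main}. Theorem \ref{tuza} gives $3^t/\alpha=O(\sqrt t\,(3/4)^t)$, so $k3^t=o(\alpha)$ when $k\le2^{t/3}$. For the last assertion we need only consider $\alpha<n<\alpha+Ck3^t$. In that range
\[\binom{n-\alpha}k\Big/\binom nk\le\Big(1+\frac\alpha{n-\alpha}\Big)^{-k}\le\frac{n-\alpha}{k\alpha}\le\frac{C3^t}\alpha=o(1),\]
and $f(n,r,k)\le\beta(n,r,k)\le\binom nk$.
\end{proof}

\section{Proof}
The case $t=0$ of Theorem \ref{main} is Theorem \ref{ekr}, so let $t\ge1$. Set
\[q=\frac{n-\alpha}{2k}\ge\frac C2\,3^t,\qquad L=t+\lceil t/10\rceil+6.\]
We take $C$ large, so that $q\ge3^t$ and $L\le\log_2q$. All our numerical estimates hold once $q$ exceeds an absolute constant.

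The proof rests on two lemmas. The first approximates $\A$ by a family of small sets which together cover few pairs of points.

\begin{lemma}\label{approx}
Let $\A\subseteq[n]^{(r)}$ be intersecting. There are an intersecting family $\M\subseteq[n]^{(\le L)}$ and a family $\B\subseteq2^{[n]}$ such that:
\begin{itemize}
\item[(i)] if $P\notin\B$, $A\in\A$ and $|A\sm P|\le t+1$, then $A$ contains a member of $\M$;
\item[(ii)] if $U\subseteq[n]$, $|U|\ge kq$ and $j\le k$, then the proportion of sets in $U^{(j)}$ that lie in $\B$ is at most $2q^{-4}$;
\item[(iii)] at most $q^{1.95}$ pairs of points are contained in a member of $\M$.
\end{itemize}
\end{lemma}

The second lemma extends (\ref{rank}) from singletons to larger intersections. A \emph{block} of an intersecting family $\F$ is a triple $(E,X,Y)$ of pairwise disjoint sets such that $|X|,|Y|\le t$ and each of $E\cup X$ and $E\cup Y$ contains a member of $\F$. These two sets are the \emph{sides} of the block, and $E$ is its \emph{kernel}. A kernel is never empty.

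\begin{lemma}\label{pack}
Let $\F$ be intersecting and let $S',S'',U$ be pairwise disjoint sets. Suppose that we are given:
\begin{itemize}
\item[(i)] for each $x\in S'$, a block with kernel $\{x\}$;
\item[(ii)] for each $x\in S''$, a random block whose kernel $E_x$ satisfies $x\in E_x\subseteq U+x$, $|E_x|\le2L$, and $\Pr(y\in E_x)\le\sigma$ for all $y\in U$;
\item[(iii)] a collection $\R$ of blocks with pairwise disjoint kernels in $U$, where each kernel has size at most $2L$ or is disjoint from every possible $E_x$, $x\in S''$.
\end{itemize}
If $100L^2\sigma(|S''|+|\R|)\le1$, then $|S'|+|S''|+|\R|/(13t^2)\le\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\A\subseteq[n]^{(r)}$ be intersecting, with $|\A\kk|\ge f(n,r,k)$. In view of Construction \ref{old}, it is enough to find a set $S$ as in the theorem.

Take $\M$ and $\B$ from Lemma \ref{approx}, and let $\Gamma$ be the graph formed by the pairs in part (iii). Let $H$ be the set of points of degree greater than $q^{0.98}$ in $\Gamma$, and let $S_0=(\M\cap[n]^{(\le t+1)})\one$. Then $|H|\le2q^{0.97}$ and $|S_0|\le\alpha$. Put
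\[\eps=q^{-0.01},\qquad\theta=\frac1{400L^3}.\]
Note that $\eps$ is much smaller than any fixed power of $1/L$.

For each $D\in\A\kk$ fix disjoint $t$-sets $X_D,Y_D$ outside $D$ with $D\cup X_D,D\cup Y_D\in\A$. Call $D$ \emph{regular} if these two sets contain members $M$ and $M'$ of $\M$ respectively. By Lemma \ref{approx}(i), this is so if $D\notin\B$, or if $D-x\notin\B$ for some $x\in D$. For regular $D$, fix $M,M'$ and let $E_D=D\cap(M\cup M')$. Then $(E_D,X_D,Y_D)$ is a block of $\M$, and $|E_D|<2L$.

If $D$ contains no edge of $\Gamma$, then each of $M,M'$ has at most one point in $D$, and so has size at most $t+1$. Since $\emptyset\ne M\cap M'\subseteq D$, we have the following.
\begin{itemize}
\item[(A)] If $D$ is regular and contains no edge, then $E_D=\{y\}$ for some $y\in S_0$.
\end{itemize}
Let $|U|\ge kq$ and $j\le k$, and let $P$ be uniformly distributed on $U^{(j)}$. Then $P$ contains a given point with probability at most $1/q$, and a given pair with probability at most $1/q^2$. As $2q^{-4}+q^{-0.05}+q^{-0.02}\le\eps$, we obtain a second fact.
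\begin{itemize}
\item[(B)] With probability at least $1-\eps$, we have $P\notin\B$ and $P$ contains no edge. For any fixed $x\notin H$, the same bound holds if we also require that $P+x$ contains no edge.
\end{itemize}

\emph{Step 1: the choice of $S$.}
Let $\delta(x,U)$ be the proportion of sets $P\in(U-x)^{(k-1)}$ with $P+x\in\A\kk$. Put
\[U_0=[n]\sm S_0,\qquad S_1=\{x\in U_0:\delta(x,U_0)\ge2\theta\},\qquad S=S_0\cup S_1.\]
By (A) and (B), $\delta(x,U_0)\le\eps$ for $x\in U_0\sm H$. Hence $S_1\subseteq H$. From now on let $U=[n]\sm S$, $N=|U|$ and $p=k/N$. We have $N\ge2kq-|H|\ge kq$, so $p\le1/q$.

A random member of $(U_0-x)^{(k-1)}$ meets $S_1$ with probability at most $|H|/q\le\eps$, so $|\delta(x,U)-\delta(x,U_0)|\le\eps$. Therefore
\begin{equation}\label{deg}
\delta(x,U)\ge\theta+\eps\quad(x\in S_1),\qquad\delta(x,U)\le3\theta\quad(x\in U).
\end{equation}

Each point of $S_0$ is the kernel of a block of $\M$. For $x\in S_1$, choose $P$ uniformly among the sets in $U^{(k-1)}\sm\B$ with $D=P+x\in\A\kk$, and take the block $(E_D+x,X_D,Y_D)$. These sets $P$ form a proportion at least $\theta$ of $U^{(k-1)}$. So conditions (i) and (ii) of Lemma \ref{pack} hold with $S'=S_0$, $S''=S_1$ and $\sigma=p/\theta$. Also $p|S_1|\le\eps$. Thus, for any collection $\R$ of blocks of $\M$ whose kernels are disjoint subsets of $U$ of size at most $2L$,
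\begin{equation}\label{use}
p|\R|\le27L^2\eps\quad\Longrightarrow\quad|S|+\frac{|\R|}{13t^2}\le\alpha.
\end{equation}
Taking $\R=\emptyset$ shows that $d=\alpha-|S|$ is non-negative.

\emph{Step 2: $S$ has size $\alpha$.}
Let $\gamma$ be the proportion of sets in $U^{(k)}$ that lie in $\A\kk$. By (A) and (B), $\gamma\le\eps$. For $x\in S$ put $\lambda_x=1-\delta(x,U)$, and let $\Lambda=\sum_{x\in S}\lambda_x$. Counting the $k$-sets outside $\A\kk$ that have at most one point in $S$ gives
\[(1-\gamma)\binom Nk+\Lambda\binom N{k-1}\le\binom{n-\alpha}k=\binom{N-d}k\le e^{-pd}\binom Nk.\]
So $\gamma\ge1-e^{-pd}+p\Lambda$. This forces $pd\le1$, and hence
\begin{equation}\label{low}
pd/2+p\Lambda\le\gamma\le\eps.
\end{equation}

Take a maximal collection of blocks $(E_D,X_D,Y_D)$ with pairwise disjoint kernels, where each $D\subseteq U$ is regular. By (\ref{low}), $p(13t^2d+1)\le27L^2\eps$. So (\ref{use}) shows that the collection has at most $13t^2d$ members. The union of its kernels has at most $26L^3d$ points, and by maximality it meets every regular $D\subseteq U$. Using (\ref{deg}) for the regular sets and Lemma \ref{approx}(ii) for the others, we get
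\[\gamma\le26L^3d\cdot3\theta p+2q^{-4}\le pd/4+2q^{-4}.\]
Since $\alpha=O(4^t)$, we have $p\ge k/n\ge1/(\alpha+2q)\ge q^{-2}$. Comparison with (\ref{low}) now gives $d/4+\Lambda\le2q^{-2}$. Therefore $d=0$, $N=2kq$ and $\Lambda<1/4$.

\emph{Step 3: there are no $A,B\in\A$ such that $D_0=A\cap B$ satisfies}
\begin{equation}\label{none}
D_0\subseteq U,\qquad|D_0|\ge k,\qquad\delta(x,U\sm D_0)\ge1/2\quad\text{for all }x\in S.
\end{equation}
Suppose that there are, and note that $|U\sm D_0|\ge2kq-r\ge kq$. For $x\in S$, call $P\in(U\sm D_0)^{(k-1)}$ \emph{suitable} if $P+x\in\A\kk$, $P\notin\B$ and $P\cap(A\cup B)=\emptyset$, and if in addition $P+x$ contains no edge when $x\notin H$. By (B), the proportion of suitable sets is at least $1/2-\eps-2t/q\ge1/3$.

If $P$ is suitable then $D=P+x$ is regular, and we consider the triple $(E_D+x,X_D,Y_D)$. Its sides contain members of $\M$. They also meet both $A$ and $B$, because $D\cup X_D$ and $D\cup Y_D$ do so and $P$ does not. Hence all these sides, together with $A$ and $B$, form an intersecting family $\F$. If $x\notin H$, then (A) shows that the kernel is $\{x\}$.

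Apply Lemma \ref{pack} to $\F$ with $S'=S\sm H$ and $S''=S\cap H$. For $x\in S''$ we use a uniformly chosen suitable set, so we may take $\sigma=3/q$. Let $\R$ consist of the single block $(D_0,A\sm D_0,B\sm D_0)$. As $100L^2\sigma(|H|+1)\le1$, the lemma gives $|S|<\alpha$, contrary to Step 2.

\emph{Step 4: $\gamma=0$.}
For $x\in S$ and $D\in U^{(k)}$, let $g_x(D)=1-\delta(x,U\sm D)$. Let $h_x(D)$ be the proportion of sets $P\in D^{(k-1)}$ with $P+x\notin\A\kk$. For uniform $D$, the function $h_x$ has mean $\lambda_x$ and variance at most $\lambda_x$. Moreover $g_x(D)$ is the average of $h_x$ over the neighbours of $D$ in the Kneser graph on $U^{(k)}$.

This graph has eigenvalues $(-1)^i\binom{N-k-i}{k-i}$ for $0\le i\le k$, the first of which is simple \cite{LOV2}. Each of the others has absolute value at most $k/(N-k)\le2p$ times the degree. So $g_x$ has mean $\lambda_x<1/4$ and variance at most $4p^2\lambda_x$. By Chebyshev's inequality and (\ref{low}), the proportion of sets $D$ with $g_x(D)>1/2$ for some $x\in S$ is at most $64p^2\Lambda\le64p\gamma$. If $\gamma>0$ then this is less than $\gamma$, so some $D_0\in\A\kk$ satisfies (\ref{none}). This contradicts Step 3.

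Thus every member of $\A\kk$ meets $S$. Since $|S|=\alpha$ and $|\A\kk|\ge f(n,r,k)$, the family $\A\kk$ consists of all the $k$-sets meeting $S$. The last condition in (\ref{none}) now holds automatically, so Step 3 shows that every intersection of size at least $k$ meets $S$.
\end{proof}

It remains to prove Lemmas \ref{approx} and \ref{pack}. The approximation of an intersecting family by small sets is the idea behind the junta method \cite{DF,KL} and spread approximation \cite{KZ}. Our branching process is of the kind used in \cite{EL,FKK,KL}. We need estimates with no dependence on $k$, and these come from the following inequality, which is in the style of Talagrand \cite{TALA} and is proved by his induction.

Let $\mu_p$ be the distribution of a random subset of $[n]$ that contains each point independently with probability $p$. An \emph{up-set} is a family closed under taking supersets.

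\begin{lemma}\label{conc}
Let $\U\subseteq2^{[n]}$ be a non-empty up-set, let $0<p\le1/2$, and put $\Delta(W)=\min_{P\in\U}|P\sm W|$. If $W$ has distribution $\mu_{2p}$, then $\mathbb E\,2^{\Delta(W)}\le1/\mu_p(\U)$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let the families $\{P\subseteq[n-1]:P+n\in\U\}$ and $\{P\subseteq[n-1]:P\in\U\}$ have $\mu_p$-measures $b>0$ and $ub$ in $2^{[n-1]}$, where $0\le u\le1$. By induction, the conditional expectation of $2^{\Delta(W)}$ is at most $1/b$ if $n\in W$, and at most $\min\{1/u,2\}/b$ if $n\notin W$. Hence
\[\mu_p(\U)\,\mathbb E\,2^{\Delta(W)}\le\big(p+(1-p)u\big)\big(2p+(1-2p)\min\{1/u,2\}\big).\]
The right-hand side increases with $u$ on $[0,1/2]$. For $u\ge1/2$ and $v=1-u$, it equals $(1+pv/u)(1-2pv)\le(1+2pv)(1-2pv)\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
Put $\ell=\lceil\log_2q\rceil$, $h=2\ell^2$ and $R=2h^2$. For $T\subseteq[n]$ define the up-set
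\[\U_T=\{W\subseteq[n]:A\cap T=\emptyset\text{ and }|A\sm W|\le t+1\text{ for some }A\in\A\}.\]
Call $T$ a \emph{barrier} if $|T|\le R$ and $\mu_{1/q}(\U_T)<q^{-L}$. Let $\J$ consist of the sets of size at most $L$ that meet every barrier.

Suppose that $|T|\le R$ and that $T$ is disjoint from a member of $\J$, so that $T$ is not a barrier. Let $W$ have distribution $\mu_{2/q}$. By Lemma \ref{conc} for $\U_T$ and Markov's inequality, $\Delta(W)<(L+1)\ell$ with probability at least $1-1/q$. In that event, since $(L+1)\ell+t+1\le h$,
\begin{equation}\label{frag}
A\cap T=\emptyset\quad\text{and}\quad|A\sm W|\le h\quad\text{for some }A\in\A.
\end{equation}

We first show that $\J$ is intersecting. Suppose that $J,J'\in\J$ are disjoint. Let $W_1,\dots,W_{h+1}$ be independent with distribution $\mu_{2/q}$, and let $W^*$ be their union. Form $W_0$ by taking each point outside $W^*$ independently with probability $(2/q)(1-2/q)^{-h-1}\le4/q$. Then $W_0$ also has distribution $\mu_{2/q}$.

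For $i=1,\dots,h+1$ in turn, choose $A_i$ as in (\ref{frag}) with $W=W_i$ and $T=J'\cup F_1\cup\dots\cup F_{i-1}$, and put $F_i=A_i\sm(W_i\cup J)$. Here $T$ is disjoint from $J$ and $|T|\le L+h^2\le R$. Choose $A_0$ as in (\ref{frag}) with $W=W_0$ and $T=J$, and put $F_0=A_0\sm(W_0\cup J')$. Each choice is made by a fixed rule depending only on $W$ and $T$, and we put $F_i=\emptyset$ if no choice is possible. The probability that some choice is impossible is at most $(h+2)/q$.

Conditioning on $W_1,\dots,W_{h+1}$ shows that $W_0$ meets $F_1\cup\dots\cup F_{h+1}$ with probability at most $4h(h+1)/q$. Conditional on $W_0$, each point lies in $W^*$ with probability at most $4(h+1)/q$. So $W^*$ meets $F_0$ with probability at most $4h(h+1)/q$. These three probabilities have sum less than $1$, so we can fix an outcome in which none of the three events occurs.

The sets $F_1,\dots,F_{h+1}$ are pairwise disjoint and $|F_0|\le h$, so some $F_i$ misses $F_0$. Since $A_i$ misses $J'$ and $A_0$ misses $J$,
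\[A_i\cap A_0\subseteq(W_i\cup F_i)\cap(W_0\cup F_0)=\emptyset.\]
This contradiction shows that $\J$ is intersecting.

Next we define a collection of sets called \emph{nodes}, starting with $\emptyset$. For each node $J\notin\J$ with $|J|\le L$, fix a barrier $T(J)$ disjoint from $J$, and make $J+y$ a node for every $y\in T(J)$. There are at most $2R^{L+1}$ nodes. Let $\B$ be the union of all the up-sets $\U_{T(J)}$, together with the up-sets $\{W:|W\cap J|\ge L-t\}$ for the nodes $J$ of size $L+1$. As $2R\le q^{1/20}$ and $L-t\ge t/10+6$,
\[\mu_{1/q}(\B)\le2R^{L+1}\,2^{L+1}q^{t-L}\le2q^{(L+1)/20-(L-t)}\le q^{-4}.\]

Let $|U|\ge kq$ and let $W$ have distribution $\mu_{1/q}$. The median of a binomial variable is at least the integer part of its mean, so $|W\cap U|\ge k$ with probability at least $1/2$. Given this event, a random $j$-subset of $W\cap U$ is uniform on $U^{(j)}$. Since $\B$ is an up-set, (ii) follows.

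Extend $\J$ to a maximal intersecting family $\J^*\subseteq[n]^{(\le L)}$, and let $\M$ consist of the minimal members of $\J^*$. Let $P$ and $A$ be as in (i), and let $J$ be a largest node contained in $A$. If $|J|=L+1$, then $|P\cap J|\ge L-t$. If $|J|\le L$ and $J\notin\J$, then $A$ misses $T(J)$, so $P\in\U_{T(J)}$. Both cases contradict $P\notin\B$. Hence $J\in\J$, and (i) follows.

For (iii) we use a random colouring, as in Tuza's set-pair inequality \cite{TUZA2}. For each pair $\{x,y\}$ counted in (iii), fix $M\in\M$ containing it. By the minimality of $M$ and the maximality of $\J^*$, we can also fix $B_x,B_y\in\J^*$ with $B_x\cap M=\{x\}$ and $B_y\cap M=\{y\}$. Colour the points independently green, red and blue, with probabilities $\frac1L$, $\frac13(1-\frac1L)$ and $\frac23(1-\frac1L)$. Say that the pair \emph{succeeds} if $x$ and $y$ are green, the rest of $M$ is red, and the rest of $B_x\cup B_y$ is blue. This has probability at least
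\[L^{-2}(1-1/L)^{3(L-1)}(1/3)^L(2/3)^{2L}\ge e^{-3}L^{-2}(4/27)^L.\]

Suppose that $\{x,y\}$ succeeds, and that $\{x',y'\}$, with its set $M'$, also succeeds. The set $M'$ has no blue point and meets $B_x$ and $B_y$, so it contains $x$ and $y$. Its only green points are $x'$ and $y'$, so the two pairs are equal. Thus the successes are disjoint events, and there are at most $e^3L^2(27/4)^L$ pairs. Since $L\le1.1t+7$ and $(27/4)^{1.1}<3^{1.92}$, this is at most $q^{1.95}$.
\end{proof}

For Lemma \ref{pack} we shrink each kernel to a single point. The device of identifying two points, and finding a new singleton intersection if an old one is lost, is due to Talbot \cite[Lemma 3]{TAL}. He used it for one kernel, and the next lemma shows when it can be used for many.

\begin{lemma}\label{shrink}
Let $(E_i,X_i,Y_i)$, $1\le i\le m$, be blocks of an intersecting family, with pairwise disjoint kernels. Put
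\[Z_j=X_j\cup Y_j,\qquad Z_j^*=Z_j\cup\bigcup\{Z_i:E_i\cap Z_j\ne\emptyset\}.\]
If $|E_l\cap\bigcup_{j>l}Z_j^*|\le1$ for every $l$, then $m\le\alpha$.
\end{lemma}
\begin{proof}
We show by induction on $l$ that there are a family $\C$ of sets of size at most $t+1$ and points $c_i\in E_i$, for $i\le l$, such that:
\begin{itemize}
\item[(a)] $\C$ and the sides of the blocks $j>l$ together form an intersecting family;
\item[(b)] $c_i\in\C\one$ for all $i\le l$;
\item[(c)] if $i\le l<j$ and $c_i\in Z_j$, then $X_i+c_i$ and $Y_i+c_i$ lie in $\C$.
\end{itemize}
The case $l=m$ proves the lemma, by (\ref{rank}). For $l=0$ take $\C=\emptyset$.

Suppose that we have these objects for $l-1$. Choose $x\in E_l$ so that $E_l-x$ misses $Z_j^*$ for all $j>l$. Starting from $E=E_l$, we reduce $E$ one point at a time. Throughout, the members of $\C$, the sets $E\cup X_l$ and $E\cup Y_l$, and the sides of the blocks $j>l$ will form an intersecting family. If we reach $E=\{x\}$, we finish by putting $c_l=x$ and adding $X_l+x$ and $Y_l+x$ to $\C$.

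Otherwise pick $y\in E-x$, and consider replacing $y$ by $x$ in every set. This preserves the intersecting property and turns $E$ into $E-y$. By the choice of $x$, it does not change the sides of the blocks $j>l$, or the sets required by (c) for $i<l<j$. If $c_1,\dots,c_{l-1}$ all remain in $\C\one$, we make the replacement and continue.

Suppose instead that some $c=c_i$ would be lost. Then we do not make the replacement. Every witness for $c$ in $\C$ has $x$ in one set and $y$ in the other. If $c\in Z_j$ for some $j>l$, then (c) gives a witness for $c$ avoiding $y$, since $Z_i\subseteq Z_j^*$. So $c$ lies in no side of a block $j>l$.

Take a witness $F,G$ for $c$ with $x\in F$ and $y\in G$, and put $F'=F-c+y$. The set $F'$ meets all sides of the blocks $j>l$, because $F$ does. It also meets every member of $\C$, since a member disjoint from $F'$ would form with $F$ a witness for $c$ avoiding $y$. Finally $F'\cap G=\{y\}$. So we finish by adding $F'$ to $\C$ and putting $c_l=y$. The sets $E\cup X_l$ and $E\cup Y_l$ are discarded. Condition (c) is vacuous for $i=l$, because $y\notin Z_j$ for $j>l$.
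\end{proof}

\begin{proof}[Proof of Lemma \ref{pack}]
Choose the random blocks independently. Denote all the blocks by $(E_j,X_j,Y_j)$, where $j\in S'\cup S''\cup\R$, and define $Z_j$ and $Z_j^*$ as in Lemma \ref{shrink}. Let $I=S''\cup\R$. For $j\in I$ put
\[Z_j^+=Z_j\cup\bigcup\{Z_c:c\in S'\cap Z_j\}.\]
This set depends only on block $j$, and it has at most $2t+4t^2\le6t^2$ points.

For $x\in S''$ and $j\in I-x$, consider the event that $E_x-x$ meets $E_j\cup Z_j^+$. It has probability at most $(2L+6t^2)\sigma\le8L^2\sigma$. It shares a random block with fewer than $4|I|$ of the other events. Since $e\cdot8L^2\sigma\cdot4|I|\le1$, the Lov\'asz Local Lemma gives an outcome in which none of these events occurs. Fix such an outcome. All the kernels are then pairwise disjoint. Moreover $E_x-x$ misses $Z_j^*$ for all $x\in S''$ and $j\in I-x$, because $Z_j^*\subseteq Z_j^+\cup\bigcup_{i\in I}Z_i$ and $E_x\cap Z_x=\emptyset$.

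As the kernels are disjoint, $|Z_j^*|\le6t^2$ for every $j$. Join distinct $i,j\in\R$ if $E_i$ meets $Z_j^*$ or $E_j$ meets $Z_i^*$. The resulting graph has at most $6t^2|\R|$ edges. By Tur\'an's theorem it has an independent set $\R'$ of size at least $|\R|/(13t^2)$.

Discard the blocks in $\R\sm\R'$, which can only shrink the sets $Z_j^*$. List the remaining blocks with $S'$ first, then $S''$, then $\R'$. They satisfy the hypothesis of Lemma \ref{shrink}, so $|S'|+|S''|+|\R'|\le\alpha$.
\end{proof}

\section{Remarks}
Clearly $\beta(n,r,k)=0$ for $n<2r-k$. So Theorems \ref{small} and \ref{main} determine $\beta(n,r,k)$ in terms of $\alpha$, except when
\[\alpha+2k-1\le n<\alpha+Ck3^{r-k}.\]
We have not found the exact value in this interval, and we have made no attempt to optimize $C$.

The lower bound on $n_0(r,k)$ in Corollary \ref{cor} is not always exact. Let $k=r-1$, so that $\alpha=3$. Let $\F\subseteq[6]^{(3)}$ consist of the ten faces of the six-vertex triangulation of the real projective plane. This family is intersecting, and each pair of points lies in exactly two of its members. By (\ref{ext}), $\F^+\kk$ contains every $k$-set with at least two points in $[6]$. If $n=9k/4$ and $k\to\infty$, the proportion of $k$-sets with at most one point in $[6]$ tends to
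\[\Big(\frac59\Big)^6+6\cdot\frac49\Big(\frac59\Big)^5=\frac{725}{729}\Big(\frac59\Big)^3.\]
The proportion missed by Construction \ref{old} tends to $(5/9)^3$. Hence $n_0(k+1,k)>9k/4$ for all large multiples $k$ of $4$.

In the case of equality, Theorem \ref{main} describes the intersections of $\A$. For large $n$, Talbot \cite{TAL} shows in addition that a maximal extremal family contains a copy of Construction \ref{old}. We do not know whether this remains true throughout our range.

Finally, is $n_0(r,k)\le\alpha+C'k$ for an absolute constant $C'$? The factor $3^{r-k}$ in Theorem \ref{main} is dictated by the count of pairs in Lemma \ref{approx}(iii). We suspect that removing it will require information about the families that nearly attain $\alpha^{(r)}$, whereas our proof uses none.

\end{document}
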